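# Neural Networks with Unrestricted Weights and Elementary Activation Functions in Smoothness Spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** If the weights need not be encodable, then neural networks of one fixed size can be dense in the continuous functions, even for elementary activation functions such as the pair $\sin,\arcsin$. It is known that this requires a sine. We prove that it also requires an inverse trigonometric function. Consider any formula built from arithmetic operations, $\exp$, $\log$, $\sin$ and case distinctions, and let its parameters vary arbitrarily. We show that every limit in measure is, on a dense open set, locally given by another such formula. Hence networks that combine the sine with ReLU, tanh, softplus and similar functions must grow without bound as the error tends to zero, at any depth and with any real weights. Entropy and VC dimension arguments do not apply to these networks. Our proof uses o-minimality, Ax's theorem and equidistribution on several scales. We also show that $O(\log(1/\varepsilon))$ weights suffice for sine networks in Sobolev norms of every order, and that a bounded number suffices once $\arctan$ is added.

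**MSC classification:** 41A25, 41A46, 03C64, 12H05, 68T07

## 1 Introduction

Neural networks serve as trial functions for partial differential equations, so one wants to know how large they must be to reach accuracy $\varepsilon$ in a Sobolev norm. Gühring and Raslan [7] answered this for *encodable* weights, which have $O(\log(1/\varepsilon))$ bits. Roughly $\varepsilon^{-d/(n-k)}$ such weights are necessary to approximate the unit ball of $W^{n,p}$ in $W^{k,p}$, for every activation function, and for many activation functions this is almost sufficient.

They also point out that, without encodability, some activation functions make a *bounded* number of weights sufficient [7, Remark 3.7]. This collapse occurs even for the elementary pair $\sin,\arcsin$ [17]. It is therefore natural to ask for which activation functions any lower bound survives when the weights are arbitrary real numbers.

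For non-oscillating activation functions such as tanh, a lower bound follows from the VC dimension [9]. This fails for periodic activation functions, which are used in practice to represent signals and solutions of differential equations [16], because a single sine neuron has infinite VC dimension. We make two contributions to this question.

#### I. General Lower Bounds without Encodability

Call a formula *arctan-free* if it uses only $+,\times,\div,\exp,\log,\sin$ and $\operatorname{sign}$, over the real numbers. Our main result, Theorem 3.8, says:

> *If a function $f$ can be approximated arbitrarily well in measure by changing the parameters of one arctan-free formula, then every open set contains a box on which $f$ is real analytic and is itself given by an arctan-free formula.*

The sines may be nested to any depth, and the parameters may be of any size. The theorem covers sine networks, as well as networks that mix the sine with any of the activation functions in [7, Table 1] other than $\arctan$. No such family of bounded size is dense, and none can even approximate the function $\arctan$.

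#### II. Upper Bounds in Sobolev Spaces for Periodic Activation Functions

In Theorem 4.1 we show that sine networks approximate the unit ball of $W^{n,p}$ in $W^{k,p}$ with $O(\log(1/\varepsilon))$ weights. With both $\sin$ and $\arctan$, a bounded number of weights is enough. Together with the first contribution, this gives a characterization (Corollary 4.2): *a collection of the basic elementary functions admits a universal formula if and only if it contains both $\sin$ and $\arctan$.*

#### Related Work

Universal networks of fixed size were first built with specially designed activation functions by Maiorov and Pinkus [13]. Boshernitzan [3] gave universal formulas containing an integral. Laczkovich and Ruzsa [10] proved that formulas of bounded depth in $\sin,\exp,\log,\arcsin$ suffice. Yarotsky [17] showed that the activation functions $\sin,\arcsin$ yield universal networks of fixed size, and that Pfaffian activation functions do not. Shen, Yang and Zhang [15] obtained universality with an activation function that contains a triangle wave. Recently, Li, Yang and Zhang [11] constructed activation functions for which fixed-size networks are universal in Sobolev norms.

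The closest work is Yarotsky's study [18] of the ingredients that a universal formula must contain. It excludes networks with at most one layer of transcendental neurons, as well as particular families with two hidden layers. To our knowledge, nothing was known at arbitrary depth, even for the sine alone.

Upper bounds of polylogarithmic size for Hölder functions were given by Yarotsky and Zhevnerchuk [19] for ReLU and sine, and by Jiao et al. [8] for ReLU, sine and the exponential. We borrow the storage of coefficients in a single frequency from [15, 17, 19], and the use of localized Taylor polynomials from [7]. In the lower bound, Proposition 3.3 adapts the valuation-theoretic method of van den Dries, Macintyre and Marker [6]. Proposition 3.4 is in the spirit of Risch's structure theorem [14]. Equidistribution for non-oscillating phases was studied by Boshernitzan [4].

#### Outline

Section 2 fixes the terminology. Section 3 presents three ingredients and derives the lower bound from them. Section 4 contains the upper bounds. The ingredients are proved in Appendices A–C and the upper bounds in Appendix D.

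## 2 Neural Networks with Unrestricted Weights: Terminology

Let $\Omega=(0,1)^d$, $k\in\mathbb N_0$, $n\in\mathbb N$ with $n>k$, and $1\le p\le\infty$. Let $\mathcal A$ be a finite set of functions $\mathbb R\to\mathbb R$.

- An *$\mathcal A$-network* is a feedforward network with $d$ inputs and one affine output. Each hidden neuron applies a member of $\mathcal A$ to an affine function of the preceding layer. Its *weights* are the entries of all matrices and bias vectors.
- $M^{\mathcal A}_\varepsilon(f)$ is the least number of nonzero weights of an $\mathcal A$-network $g$ with $\|f-g\|_{W^{k,p}(\Omega)}\le\varepsilon$.
- $\mathcal F_{n,d,p}$ is the unit ball of $W^{n,p}(\Omega)$, and $M^{\mathcal A}_\varepsilon(\mathcal F_{n,d,p})$ is the supremum of $M^{\mathcal A}_\varepsilon(f)$ over this ball.

**Definition 2.1.** An *arctan-free formula* $g(x,\theta)$ is a finite list of entries, the last of which is its value. Each entry is a coordinate $x_i$, a parameter $\theta_j$, or the result of applying one of
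$$+,\quad\times,\quad\div,\quad\exp,\quad\log,\quad\sin,\quad\operatorname{sign}$$
to earlier entries. A real parameter vector $\theta$ is *admissible* if, for almost every $x\in\Omega$, all denominators are nonzero and all arguments of logarithms are positive. An activation function is *arctan-free* if one such formula with fixed parameters computes it on all of $\mathbb R$.

Examples are the (leaky) ReLU and its powers, ELU, softsign, both inverse square root units, the sigmoid, tanh, softplus and swish. So are $\sin t$, $t+\sin^2t$, $\sin(t)/t$ and $e^{-t^2}\cos t$.

A *box* $B$ is a product of nonempty bounded open intervals. We allow boxes in $\mathbb R^d\times\mathbb R^r$, with coordinates $y=(x,v)$, and call the $v_l$ *angles*.

**Definition 2.2.** $\mathcal E(B)$ is the smallest set of functions on $B$ that contains the constants, the $x_i$, $\cos v_l$ and $\sin v_l$, and is closed under sums, products, $\exp$, $\sin$, reciprocals of zero-free functions and logarithms of positive functions.

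The angles $v_l$ themselves are not among the generators. All members of $\mathcal E(B)$ are real analytic.

## 3 Lower Bounds for Neural Networks with Unrestricted Weights

We study sequences $A=(A_\nu)_{\nu\in\mathbb N}$ of functions on a box. To avoid repeated extraction of subsequences, we fix a nonprincipal ultrafilter on $\mathbb N$. Statements about sequences are meant for all $\nu$ in some set of the ultrafilter. Limits are taken along the ultrafilter and are uniform on the box. A *constant sequence* is a sequence of real numbers, viewed as constant functions. We write

- $A\preceq A'$ if $|A|\le C|A'|$ for some $C$ independent of $\nu$ and $y$;
- $A\prec A'$ if $|A|/|A'|\to0$;
- $A\asymp A'$ if $A\preceq A'\preceq A$, and $A\sim A'$ if $A/A'\to1$.

A statement holds *after shrinking* if every sub-box contains a further sub-box on which it holds. We keep the name $B$ for the smaller box. Each proof shrinks only finitely often.

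### 3.1 Ingredient I: Limits with Bounded Phases

**Definition 3.1.** The *tame* sequences on $B$ form the smallest class that contains all constant sequences, the $x_i$, $\cos v_l$ and $\sin v_l$, and is closed under sums, products, $\exp$, reciprocals of zero-free sequences, logarithms of positive sequences, and $A\mapsto\sin A$ for $A\preceq1$.

This class is closed under partial derivatives. It is also closed under *freezing* a variable, that is, fixing it at a point of its interval.

**Lemma 3.2.** *Let $A$ be tame. After shrinking, $A$ is positive, negative or identically zero. Moreover, either $A\succ1$, or $A$ converges in $C^1(B)$ to a limit $\bar A$.*

In particular, after shrinking,
$$A\preceq1\ \Longrightarrow\ \nabla A\preceq1,\qquad\qquad A\prec1\ \Longrightarrow\ \nabla A\prec1, \tag{3.1}$$
and any two zero-free tame sequences are related by $\prec$, $\asymp$ or $\succ$.

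**Proposition 3.3.** *If $A$ is tame and $A\preceq1$, then $\bar A\in\mathcal E(B)$ after shrinking.*

Both proofs are in Appendix A.

### 3.2 Ingredient II: Angles Cannot Be Recovered

**Proposition 3.4.** *Let $B\subset\mathbb R^r$ be a box all of whose coordinates are angles, and let $\omega_1,\dots,\omega_r\in\mathbb R$ be linearly independent over $\mathbb Q$. If $\Psi\in\mathcal E(B)$ and $\omega\cdot\nabla\Psi$ is constant, then $\Psi$ is constant.*

The proof is in Appendix B. For $r=1$ the proposition shows that $v\notin\mathcal E(B)$. This would be false if $\arctan$ were allowed.

### 3.3 Ingredient III: Clocks

A clock records the unbounded phases of a formula, sorted by speed. Let $B=B_0\times\dots\times B_S$, where $B_0\subset\Omega$. For $s\ge1$, the box $B_s\subset\mathbb R^{r_s}$ has sides shorter than $2\pi$ and carries the angles $v^s=(v^s_l)_l$ of *level* $s$. The variable $x$ has level $0$. We write $\nabla_s$ for the gradient in the variables of level $s$. A function has *height* at most $s$ if it depends only on the levels $0,\dots,s$.

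Suppose that each angle $v^s_l$ is assigned a tame sequence $V^s_l$ of height less than $s$. The *total derivative* is then defined, by recursion on the height, as
$$DA=\nabla_xA+\sum_{s,l}\frac{\partial A}{\partial v^s_l}\,DV^s_l .$$
It is $\mathbb R^d$-valued and does not increase the height.

**Definition 3.5.** These data form a *clock* if there are positive tame sequences $\lambda_1,\dots,\lambda_S$, with $\lambda_s$ of height less than $s$, such that the following holds with $\lambda_0=1$ for all $s\ge1$:

1. $\lambda_{s-1}/\lambda_s\to0$ in $C^1(B)$.
2. The sequences $\omega^s_l=DV^s_l/\lambda_s$ converge in $C^1(B)$ to limits $\bar\omega^s_l\in\mathcal E(B)^d$.
3. The vector fields $\bar\omega^s_1,\dots,\bar\omega^s_{r_s}$ are linearly independent over $\mathbb Q$.

For every $C^1$ function $A$ of height at most $s$, we then have
$$|DA|\le C\lambda_s|\nabla A|. \tag{3.2}$$

A clock defines maps $y_\nu:E_\nu\to B$ as follows. Given $x\in B_0$, choose $v^1,v^2,\dots$ successively so that
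$$v^s\in B_s,\qquad v^s\equiv V^s_\nu(x,v^1,\dots,v^{s-1})\pmod{2\pi}.$$
Let $E_\nu$ be the set of $x$ for which this is possible, and put $y_\nu(x)=(x,v^1,\dots,v^S)$. The set $E_\nu$ is open, $y_\nu$ is smooth and proper, and $\nabla(A_\nu\circ y_\nu)=(DA)_\nu\circ y_\nu$.

**Lemma 3.6.** *For every clock with $r$ angles and every $H\in C_c(B)$,*
$$\int_{E_\nu}H(y_\nu(x))\,dx\longrightarrow(2\pi)^{-r}\int_BH(y)\,dy .$$

A *refinement* of a clock is a clock obtained from it by finitely many of the following operations:

- shrinking the box;
- adding an angle, either to an existing level or as a new level;
- dividing a level by $Q\in\mathbb N$, which means replacing $V^s,B_s$ by $V^s/Q,B_s/Q$ and substituting $Qv^s$ for $v^s$ in all sequences.

The first and third operations always produce a clock, since the $\bar\omega^s_l$ are analytic. Under a refinement, tame sequences stay tame, $E_\nu$ can only become smaller, and $A_\nu\circ y_\nu$ is unchanged on the new set $E_\nu$.

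**Proposition 3.7.** *Given a clock and a tame sequence $\Phi$, there is a refinement on which*
$$\Phi=\sum_{s,l}m^s_lV^s_l+c+A, \tag{3.3}$$
*where the $m^s_l$ are integers, $c$ is a constant sequence, and $A\preceq1$ is tame.*

Lemma 3.6 and Proposition 3.7 are proved in Appendix C.

### 3.4 Main Results Based on Ingredients I–III

**Overview of the proof strategy.** The universal networks of [17] rely on staircases such as $t-\arctan(\tan t)$. A staircase is locally constant but takes many values, so the sine of a large multiple of it can store arbitrary data. We show that arctan-free formulas cannot imitate a staircase, even in the limit. By Ingredients I and II, a phase that varies greatly with some angle must also move much faster than that angle. By Ingredient III, every phase is then an integer combination of equidistributed angles, up to a constant and a bounded term. The formula thus becomes a tame function of $x$ and these angles, and Ingredient I identifies its limit.

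**Theorem 3.8.** *Let $g$ be an arctan-free formula and let $\theta_\nu$ be admissible parameter vectors. Suppose that $g(\cdot,\theta_\nu)\to f$ in measure on $\Omega$, where $f:\Omega\to\mathbb R$ is measurable. Then every nonempty open set $U\subset\Omega$ contains a box $B_0$ on which $f$ agrees almost everywhere with a member of $\mathcal E(B_0)$.*

**Proof.** *Step 1 (Representing the formula).* Start with a box in $U$ and the clock without angles. We go through the entries of $g$, refining the clock so that each entry equals $A_\nu\circ y_\nu$ almost everywhere on $E_\nu$ for some tame $A$.

This is immediate for coordinates, parameters, sums, products and $\exp$. For $\operatorname{sign}$, $\div$ and $\log$, shrink so that the relevant argument has constant sign. By Lemma 3.6 the measure of $E_\nu$ is bounded away from zero, so admissibility excludes a zero denominator and a nonpositive argument of $\log$.

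For the sine of a tame sequence $\Phi$, apply Proposition 3.7. Let $c'\in[0,2\pi)$ be $c$ reduced modulo $2\pi$. At the points $y_\nu(x)$ we have
$$\sin\Phi=\sin\Big(\sum_{s,l}m^s_lv^s_l+c'+A\Big).$$
The right-hand side is tame by the addition theorem, because $c'+A\preceq1$.

*Step 2 (Passing to the limit).* Let $A$ represent the last entry. The case $A\succ1$ is impossible, because $g(\cdot,\theta_\nu)$ converges in measure and the measure of $E_\nu$ is bounded below. By Lemma 3.2 and Proposition 3.3, $A\to\bar A\in\mathcal E(B)$ after shrinking. For $0\le\chi\in C_c(B)$, convergence in measure gives
$$\int_{E_\nu}\chi(y_\nu(x))\min\{1,|\bar A(y_\nu(x))-f(x)|\}\,dx\longrightarrow0 .$$
By Lemma 3.6, the same integrals tend to $(2\pi)^{-r}\int_B\chi\min\{1,|\bar A(x,v)-f(x)|\}$. This is immediate for continuous $f$, and follows in general by approximating $f$ in measure by continuous functions. Hence $f(x)=\bar A(x,v)$ almost everywhere on $B$. By Fubini's theorem there is a $v$ with $f=\bar A(\cdot,v)$ almost everywhere on $B_0$, and $\bar A(\cdot,v)\in\mathcal E(B_0)$. ∎

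**Corollary 3.9.** *Let $\mathcal A$ be a finite set of arctan-free activation functions. If $f$ is smooth and nowhere analytic, or if $f$ is a nonzero multiple of $\arctan x_1$, then $M^{\mathcal A}_\varepsilon(f)\to\infty$ as $\varepsilon\to0$. In particular,*
$$\lim_{\varepsilon\to0}M^{\mathcal A}_\varepsilon(\mathcal F_{n,d,p})=\infty .$$

**Proof.** Neurons without a nonzero outgoing weight can be deleted. Networks with at most $M$ nonzero weights therefore need at most $M$ hidden neurons, and are described by finitely many arctan-free formulas. If $M^{\mathcal A}_\varepsilon(f)$ is bounded, one of these formulas approximates $f$ arbitrarily well, and Theorem 3.8 applies. This excludes nowhere analytic functions.

Suppose that $\arctan x_1\in\mathcal E(B_0)$. Freeze the other coordinates and substitute $x_1=\sin v/\cos v$. Then $v\in\mathcal E(B)$ for some interval of angles $B$, contrary to Proposition 3.4. ∎

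## 4 Upper Bounds for Periodic Activation Functions in Sobolev Spaces

**Theorem 4.1.**

1. *If $\sin\in\mathcal A$, then $M^{\mathcal A}_\varepsilon(\mathcal F_{n,d,p})\le C\log(1/\varepsilon)$ for all $\varepsilon\in(0,1/2)$, where $C=C(n,d,p,k)$.*
2. *If $\sin,\arctan\in\mathcal A$, then $M^{\mathcal A}_\varepsilon(f)\le C(d,k)$ for all $\varepsilon>0$ and all $f$ in the closure of $C^\infty(\overline\Omega)$ in $W^{k,p}(\Omega)$. One architecture serves for all $f$ and $\varepsilon$.*

The proof is in Appendix D.

**Corollary 4.2.** *Let $\mathcal G\subset\{\exp,\log,\operatorname{sign},\sin,\arctan\}$. There is a formula in the arithmetic operations and the members of $\mathcal G$ that approximates every $f\in C(\overline\Omega)$ uniformly, as its parameters vary, if and only if $\mathcal G$ contains both $\sin$ and $\arctan$.*

**Proof.** Sufficiency is Theorem 4.1(2) with $k=0$ and $p=\infty$. The necessity of $\arctan$ follows from Theorem 3.8. The necessity of $\sin$ is the argument of [17]: without it, the formula is definable in an o-minimal structure, so its number of sign changes on a segment is bounded uniformly in the parameters. ∎

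| Activation functions | Unrestricted weights needed for $\mathcal F_{n,d,p}$ | Reference |
|---|---|---|
| those of [7, Table 1], without sine | at least a power of $1/\varepsilon$ | VC bounds of [9] |
| sine and any arctan-free functions | unbounded, and at most $C\log(1/\varepsilon)$ | Corollary 3.9, Theorem 4.1 |
| sine and $\arctan$ | bounded | Theorem 4.1 |

**Remark 4.3 (Tightness of the Bounds).** The lower bound is qualitative. Its proof gives no rate of divergence, and we do not know whether $\log(1/\varepsilon)$ is the exact order in the second row. Non-elementary activation functions, such as the GELU defined by the error function, are not covered.

## Appendix A: Proofs of Lemma 3.2 and Proposition 3.3

*Definable* refers to the o-minimal structure $\mathbb R_{\mathrm{an},\exp}$ [6], and *subanalytic* means definable in $\mathbb R_{\mathrm{an}}$. A sequence is *definable* if $A_\nu=h(\cdot,\theta_\nu)$ for one definable function $h$. Tame sequences are definable, since their sines have bounded arguments. Besides cell decomposition and definable choice [5], we use three results.

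- **(F1) Covering** [20, Chapter 5]. Let $(Z_\theta)$ be a definable family of subsets of a bounded set in $\mathbb R^m$, each of dimension less than $m$. Then each $Z_\theta$ meets at most $Ch^{1-m}$ cubes of a grid of mesh $h\le1$, with $C$ independent of $\theta$ and $h$.
- **(F2) Preparation** [12]. For a subanalytic function $h(z,u)$ with $u\in\mathbb R$, there is a finite subanalytic partition on each piece of which
$$h=a(z)\,|u-\vartheta(z)|^q\,W(\psi(z,u)).$$
Here $\psi$ is a bounded map with components $b_i(z)|u-\vartheta(z)|^{q_i}$. The exponents are rational, $a,\vartheta,b_i$ are subanalytic, and $W$ is analytic and zero-free near the closure of the range of $\psi$.
- **(F3) Monomialization** [2, Lemma 4.7 and Corollary 4.9]. Let $a_1,\dots,a_J$ be nonzero real analytic germs at $0\in\mathbb R^m$. There is a proper analytic map $\varphi$ from a manifold onto a neighborhood of $0$ with the following property. Near each point, in suitable coordinates, every $a_j\circ\varphi$ is a monomial times a unit, and one of them divides all the others.

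**Proof of Lemma 3.2.** We prove the lemma for all definable sequences. Apply (F1) to the boundaries of a definable family of subsets of $B$. It gives an $h>0$ such that, for each member, some cube of the $h$-grid in $B$ lies inside it or outside it. Along a sequence of members, the ultrafilter selects one cube and one alternative. Thus every definable condition has constant truth value after shrinking. In particular, $A$ has constant sign and is $C^2$.

Put $H=\arctan A$. Apply the same argument to the sets $\{|\partial_iH|\le K\}$, counting $K$ among the parameters, so that $h$ is independent of $K$. For $K>\pi/h$, the mean value theorem excludes $|\partial_iH|>K$ on a whole cube. So the first derivatives of $H$ are bounded after shrinking. Repeating the argument bounds the second derivatives.

By the Arzelà–Ascoli theorem, $H$ converges in $C^1$. If the limit is identically $\pi/2$ or $-\pi/2$, then $A\succ1$. Otherwise $A=\tan H$ converges in $C^1$ on a sub-box. ∎

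**Proof of Proposition 3.3.** We shrink $B$ whenever necessary.

*Step 1 (Scalars).* A *scale* is a tuple $\mathfrak m=(\mathfrak m_1,\dots,\mathfrak m_J)$ of positive definable sequences such that $c\,\mathfrak m^q\asymp1$ holds on no sub-box, for any constant sequence $c$ and any $q\in\mathbb Q^J\setminus\{0\}$. For $c\ne0$ and $q\in\mathbb Q^J$ we call $c\,\mathfrak m^q$ a *term*. By Lemma 3.2, a term with $q\ne0$ is $\prec1$ or $\succ1$ after shrinking. A *scalar* is a sequence $h(\theta_\nu,\mathfrak m_\nu(y))$ with $h$ subanalytic and $\theta_\nu$ arbitrary real vectors.

We claim that, after shrinking, *every scalar is zero or $\sim$ a term*. In particular, every bounded scalar tends to a real constant.

The claim is trivial for $J=0$. For the induction step, apply (F2) with $z=(\theta,\mathfrak m_1,\dots,\mathfrak m_{J-1})$ and $u=\mathfrak m_J$. After shrinking, $(z,u)$ stays in one piece, and the claim holds for $a(z)$, $\vartheta(z)$ and the $b_i(z)$. Since $\mathfrak m$ is a scale, either $\vartheta(z)\prec u$ or $\vartheta(z)\succ u$. In both cases $|u-\vartheta(z)|\sim$ a term. Each component of $\psi$ is bounded and is zero or $\sim$ a term, so it tends to a constant. Hence $W(\psi)$ tends to a nonzero constant, which proves the claim.

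*Step 2 (Expansions).* An *expansion* of a sequence $A$ is an identity
$$A=a\,F(y,t)$$
in which $a$ is a scalar, $t$ is a tuple of scalars tending to $0$, and $F$ is a fixed function, analytic near $\overline B\times\{0\}$, whose Taylor coefficients in $t$ belong to $\mathcal E(B)$.

We claim that, after shrinking, *either $A=0$ or the expansion can be chosen with $F(\cdot,0)$ zero-free on $\overline B$*.

Consider the ideal generated by the germs $F(y,\cdot)$, $y\in B$, in the Noetherian ring of convergent power series. If it is zero, then $A=0$. Otherwise it is generated by finitely many nonzero germs $F(y_j,\cdot)$, to which we apply (F3).

The preimage under $\varphi$ of a small closed ball is covered by finitely many compact charts, on which $\varphi$ is subanalytic. By definable choice, $t=\varphi(t')$ for a tuple $t'$ of bounded scalars in one chart. By Step 1, $t'$ tends to a point of $\varphi^{-1}(0)$. We use the coordinates of (F3), centered at this point.

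Now one monomial $t'^{\,\alpha}$ divides $F(y,\varphi(t'))$ for every $y\in B$, and the analytic quotient $G(y,t')$ satisfies $G(y_j,0)\ne0$ for some $j$. Because $\varphi(0)=0$, each Taylor coefficient of $G$ is a finite linear combination of those of $F$. Thus $A=(a\,t'^{\,\alpha})\,G(y,t')$ is an expansion, and shrinking the box around $y_j$ proves the claim.

If $A\preceq1$, then the scalar factor of this expansion is bounded. It is therefore a real number plus a scalar tending to $0$, and can be absorbed into $F$. This gives
$$A=F(y,t),\qquad \bar A=F(\cdot,0)\in\mathcal E(B). \tag{A.1}$$

*Step 3 (Induction over the construction).* We follow the construction of the tame sequence, starting with the empty scale. We maintain a scale for which all sequences constructed so far, and all $\log\mathfrak m_j$, have expansions. The generators have expansions, and so do products.

- *Sums.* For $aF+a'F'$ we may assume $|a'|\le|a|\ne0$. Then $a'/a=\gamma+t''$ with $\gamma\in\mathbb R$ and a scalar $t''\to0$. So $a\,(F+(\gamma+t'')F')$ is an expansion.
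- *Reciprocals.* Use $a^{-1}F^{-1}$, with $F(\cdot,0)$ zero-free.
- *Logarithms.* We may assume $a>0$ and $F(\cdot,0)>0$. By Step 1, $a=c\,\mathfrak m^q(1+t'')$ with a scalar $t''\to0$. Hence $\log A=\log c+q\cdot\log\mathfrak m+\log((1+t'')F)$, which is a sum of expansions.
- *Sines and exponentials of bounded sequences.* Use (A.1). The Taylor coefficients of $\sin F$ and $\exp F$ lie in $\mathcal E(B)$.
- *General exponentials.* If $(\mathfrak m,e^A)$ is a scale, append $e^A$ to $\mathfrak m$. Its logarithm $A$ already has an expansion. Otherwise $A=\log c+q\cdot\log\mathfrak m+A'$ on some sub-box, with $A'\preceq1$. Then $A'$ has an expansion, and so does $e^A=c\,\mathfrak m^qe^{A'}$.

Thus every tame sequence has an expansion, and (A.1) completes the proof. ∎

## Appendix B: Proof of Proposition 3.4

We use Ax's theorem [1, Theorem 3]. Let a field of characteristic zero carry a set of derivations with common field of constants $C$. Suppose that $w_j$ and $z_j\ne0$, $1\le j\le m$, satisfy $\partial z_j=z_j\,\partial w_j$ for all these derivations, and that the $w_j$ are $\mathbb Q$-linearly independent modulo $C$. Then
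$$\operatorname{trdeg}_CC(w,z)\ge m+\operatorname{rank}(\partial w_j)_{\partial,j}.$$

We work in the field of complex meromorphic germs at a point of $B$. In this appendix a bar denotes algebraic closure inside that field.

*Step 1 (A tower).* Put $K_0=\mathbb C(e^{iv_1},\dots,e^{iv_r})$ and follow the construction of $\Psi$. For each operation $\exp a$, $\log a$ or $\sin a$, adjoin the pair $(w,e^w)$ with $w=a$, $w=\log a$ or $w=ia$, respectively. Omit the pair if both members are algebraic over the current field. We obtain fields $K_j=K_{j-1}(w_j,e^{w_j})$ for $j\le J$, with $\Psi\in\overline{K_J}$ and $\operatorname{trdeg}_{\mathbb C}K_j=r+j$. Each $\overline{K_j}$ is closed under partial derivatives, and the partial derivatives of $w_j$ lie in $\overline{K_{j-1}}$.

Each $w_j$ is real or purely imaginary at real points. *If it is imaginary, then it comes from a sine, so $w_j\in\overline{K_{j-1}}$.* This is where the absence of $\arctan$ is used.

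*Step 2 (The angles are algebraically independent over $K_J$).* We first show that $iv_1,\dots,iv_r,w_1,\dots,w_J$ are $\mathbb Q$-linearly independent modulo $\mathbb C$. A relation splits into its real and imaginary parts. Suppose that one of these parts involves some $w_j$, and take the largest such $j$. Exponentiating gives $e^{w_j}\in\overline{K_{j-1}}$. Also $w_j\in\overline{K_{j-1}}$: in the real case this follows from the relation, and in the imaginary case from Step 1. Such a pair was omitted, a contradiction. A relation among the $v_l$ alone is trivial.

Ax's theorem for all partial derivatives now gives $\operatorname{trdeg}_{\mathbb C}K_J(v)\ge(r+J)+r$. So $v_1,\dots,v_r$ are algebraically independent over $K_J$.

*Step 3 (Induction along the tower).* Let $\delta=\omega\cdot\nabla$, and let $C$ be its field of constants. We prove the following statements for $0\le j\le J$:

- $(a_j)$ The elements $iv_1,\dots,iv_r,w_1,\dots,w_j$ are $\mathbb Q$-linearly independent modulo $C$.
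- $(b_j)$ Every $\Xi\in\overline{K_j}$ with $\delta\Xi\in\mathbb C$ belongs to $\mathbb C$.

Statement $(a_0)$ is the hypothesis on $\omega$, and $(b_J)$ proves the proposition.

Assume $(a_j)$, and let $\Xi\in\overline{K_j}$ with $\delta\Xi=\gamma\in\mathbb C$. Put $\tau=v_1/\omega_1$. The $r$ elements
$$v_2-\omega_2\tau,\quad\dots,\quad v_r-\omega_r\tau,\quad\Xi-\gamma\tau$$
lie in $C$ and in the field $K_j(v,\Xi)$, which has transcendence degree $2r+j$ over $\mathbb C$. If $\Xi$ were transcendental over $\mathbb C(v)$, these elements would be algebraically independent. The field generated by $K_j(v)$ over $C$ would then have transcendence degree at most $r+j$. But Ax's theorem for $\delta$ gives at least $r+j+1$. So $\Xi$ is algebraic over both $\mathbb C(v)$ and $K_j$, and Step 2 forces $\Xi\in\mathbb C$. This proves $(b_j)$.

Now assume $(b_j)$ with $j<J$, and let
$$R=iq'\cdot v+\sum_{h\le j+1}q_hw_h\in C$$
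with rational coefficients. The partial derivatives of $R$ lie in $C\cap\overline{K_j}$, so they are complex numbers by $(b_j)$. Hence $\sum q_hw_h\in K_J$ is an affine function of $v$. By Step 2 it is constant, and then all $q_h$ vanish. Finally, $\delta R=0$ gives $q'\cdot\omega=0$, so $q'=0$. This proves $(a_{j+1})$. ∎

## Appendix C: Proofs of Lemma 3.6 and Proposition 3.7

**Proof of Lemma 3.6.** First note that $D(1/\lambda_s)\to0$ for every $s$. Indeed, with $\eta_s=\lambda_{s-1}/\lambda_s$,
$$D(1/\lambda_s)=D\eta_s/\lambda_{s-1}+\eta_s\,D(1/\lambda_{s-1}),$$
and the claim follows by induction from (3.2).

We now use induction on $S$, the case $S=0$ being trivial. Primes refer to the clock formed by the levels below $S$. It suffices to treat $H=\chi(y')h(v^S)$ with smooth, compactly supported factors. Extend $h$ periodically and expand it in its uniformly convergent Fourier series. By induction, the constant term gives the asserted limit. It remains to show that, for each integer vector $m\ne0$,
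$$\int_{E'_\nu}\big(\chi\,e^{im\cdot V^S_\nu}\big)\circ y'_\nu\;dx\longrightarrow0. \tag{C.1}$$

Some component $w$ of $\sum_lm_l\omega^S_l$, say the $j$-th, has a limit $\bar w\not\equiv0$. Since $\bar w$ is analytic, its zero set has measure zero. We may therefore approximate $\chi$ in $L^1(B')$ by smooth functions with compact support in $\{\bar w\ne0\}$. The induction hypothesis controls the resulting error in (C.1).

For such a $\chi$, integration by parts in $x_j$ bounds the integral in (C.1) by
$$\sup_{B'}\Big|D\Big(\frac{\chi}{w\lambda_S}\Big)\Big|\le C\sup_{B'}\big(\eta_S+|D(1/\lambda_S)|\big)\longrightarrow0 .$$
There are no boundary terms, because $y'_\nu$ is proper. ∎

The next lemma rules out staircases.

**Lemma C.1.** *Let a clock be given. If $\Phi$ is tame of height at most $s$ and $\nabla_s\Phi\succ1$, then $D\Phi\succ\lambda_s$ after shrinking.*

**Proof.** This is trivial for $s=0$, so let $s\ge1$. Write $\partial_l=\partial/\partial v^s_l$, and let $\delta=D/\lambda_s$ act on sequences of height at most $s$. The coefficients of $\delta$ do not depend on $v^s$, so $\delta$ commutes with each $\partial_l$. The coefficient of $\partial_l$ is $\omega^s_l$, and all other coefficients tend to zero.

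Call $\Phi$ *bad* if $\nabla_s\Phi\succ1$ and $\delta\Phi\preceq1$. We must show that no sub-box carries a bad sequence.

*Step 1 (A bad sequence produces another).* Let $\Phi$ be bad. After shrinking, one of the sequences $|\partial_l\Phi|$ is the largest throughout the box. Call it $\Psi$. It is tame and $\Psi\succ1$. By (3.1), $\delta\Psi=\pm\partial_l\delta\Phi\preceq1$, so $\Phi'=\log\Psi$ satisfies $\delta\Phi'\prec1$. We claim that $\Phi'$ is bad after shrinking.

Otherwise $\nabla_s\Phi'\preceq1$ on a sub-box. Let $\Phi''$ be obtained from $\Phi'$ by freezing $v^s$. Then $R=\Phi'-\Phi''\preceq1$, so after shrinking $R\to\bar R\in\mathcal E(B)$ in $C^1$. Therefore
$$\delta\Phi''=\delta\Phi'-\delta R\longrightarrow-\sum_l\bar\omega^s_l\,\partial_l\bar R .$$
The left-hand side does not depend on $v^s$, so neither does the limit.

For almost every value $z$ of the lower-level variables and almost every $e\in\mathbb R^d$, the numbers $e\cdot\bar\omega^s_l(z)$ are linearly independent over $\mathbb Q$. This follows from analyticity and Definition 3.5(3). For such $z$, Proposition 3.4 shows that $\bar R(z,\cdot)$ is constant. Hence $\nabla_s\bar R=0$, and
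$$\nabla_s\log\Psi=\nabla_sR\to0 .$$

Now freeze $v^s$ at a point of the present box, and denote this by a superscript $\circ$. Then $\Psi/\Psi^\circ\to1$. By the choice of $\Psi$ and the mean value theorem, the tame sequence $W=(\Phi-\Phi^\circ)/\Psi^\circ$ is bounded, and $\partial_lW\to\pm1$. After shrinking, $\bar W\in\mathcal E(B)$ and $\partial_l\bar W=\pm1$. Freezing all other variables contradicts Proposition 3.4 with $r=1$. This proves the claim.

*Step 2 (The process cannot continue).* By Step 1 we obtain arbitrarily long chains of bad sequences $\Phi_0=\Phi$ and $\Phi_{j+1}=\log\Psi_j$, where $\Psi_j\asymp|\nabla_s\Phi_j|\succ1$. By (3.1),
$$\Psi_{j+1}/\Psi_j\asymp|\nabla_s(1/\Psi_j)|\prec1. \tag{C.2}$$

The constant sequences, taken modulo the ultrafilter, form a field $\mathbb K$. The sequence $\Phi$ lies in a finitely generated $\mathbb K$-algebra that is closed under partial derivatives. As generators we take the coordinate functions of Definition 3.1, the sequences occurring in the construction of $\Phi$, the reciprocals of the arguments of its logarithms, and the cosines of the arguments of its sines. Let $J$ be their number.

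Since $\Psi_{j+1}=\pm\partial_l\Psi_j/\Psi_j$ for some $l$, the sequences $\Psi_0,\dots,\Psi_J$ are rational functions of these generators. They therefore satisfy a nontrivial polynomial equation over $\mathbb K$. After shrinking, its two largest summands must be comparable. So $c\prod_j\Psi_j^{q_j}\asymp1$ for some $c\in\mathbb K$ and some integer vector $q\ne0$. Taking logarithms and using (3.1) gives
$$\sum_jq_j\nabla_s\Phi_{j+1}\preceq1 .$$
By (C.2), the first nonzero summand dominates the others, and it is $\succ1$. This is a contradiction. ∎

**Proof of Proposition 3.7.** We show by induction on $u\in\{1,\dots,S+1\}$ that (3.3) can be achieved whenever $\Phi$ has height less than $u$ and, if $u\le S$, satisfies $D\Phi\prec\lambda_u$. The case $u=S+1$ is the proposition.

After shrinking, every partial derivative of $\Phi$ is either $\preceq1$ or $\succ1$. If all are bounded, then $\Phi$ is a constant sequence plus a bounded one, and we are done.

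Otherwise let $s<u$ be the highest level with $\nabla_s\Phi\succ1$. Freezing the levels above $s$ changes $\Phi$ by a bounded tame sequence of height less than $u$. By (3.1) and (3.2), the total derivative of this difference is $\preceq\lambda_{u-1}$. So the hypotheses are preserved, and we may assume that $\Phi$ has height $s$.

By Lemma C.1, the tame sequence $\lambda=|D\Phi|$ satisfies $\lambda\succ\lambda_s$. Shrink so that $\lambda$ is related to each $\lambda_j$ by $\prec$, $\asymp$ or $\succ$.

Suppose first that $\lambda\asymp\lambda_j$ for no $j$. Insert a new level with speed $\lambda$ and a single angle, for which $V=\Phi$, at the position determined by the order of the speeds. This position is above level $s$, and the limit of $D\Phi/\lambda$ is a field of unit vectors. After shrinking, Lemma 3.2 and Proposition 3.3 show that we have a clock, and (3.3) holds.

Suppose next that $\lambda\asymp\lambda_j$. Then $s<j<u$. After shrinking, $D\Phi/\lambda_j\to\bar\omega\in\mathcal E(B)^d$ in $C^1$. If $\bar\omega$ is not in the rational span of the $\bar\omega^j_l$, add an angle with $V=\Phi$ to level $j$, and we are done. Otherwise, divide level $j$ by a common denominator, so that $\bar\omega=\sum_lm_l\bar\omega^j_l$ with integers $m_l$. Then
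$$\Phi'=\Phi-\sum_lm_lV^j_l$$
has height less than $j$ and satisfies $D\Phi'\prec\lambda_j$. The induction hypothesis applies to $\Phi'$. Integer combinations of the $V^j_l$ remain integer combinations under refinement, so (3.3) follows for $\Phi$. ∎

## Appendix D: Proof of Theorem 4.1

*Step 1 (From programs to networks).* As $h\to0$ and $K\to\infty$, the following limits hold locally in $C^k$:
$$\frac{\sin ht}{h}\to t,\qquad\frac{2(1-\cos ht)}{h^2}\to t^2,$$
$$t^{k+1}\Big(\frac12+\frac{\arctan Kt}{\pi}\Big)\to t_+^{k+1},\qquad K\Big(\frac\pi2-\arctan Kt\Big)\to\frac1t\quad(t>0).$$
Consider a program with $T$ affine operations, products and sines, which keeps at most $w$ values in memory. By the first two limits and polarization, sine networks with $O(w^2T)$ weights approximate it arbitrarily well in $C^k(\overline\Omega)$. If $\arctan\in\mathcal A$, the program may also use $\arctan t$, $t_+^{k+1}$ and reciprocals of positive quantities. It thus suffices to construct programs.

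*Step 2 (Rounding and a partition of unity).* Let $G=\{t:\cos t>-1/2\}$, and for $t\in G$ let $[t]$ be the nearest multiple of $2\pi$. We construct $R,\psi\in C^k(\mathbb R)$ with
$$\psi(t)+\psi(t+\pi)=1,\qquad|R(t)-t|\le\pi,$$
$$\|R-[\,\cdot\,]\|_{C^k(G)}\le\eta,\qquad\|\psi\|_{C^k(\mathbb R\setminus G)}\le\eta,$$
and with $\psi$ and $R-\mathrm{id}$ bounded by $\Lambda$ in $C^k(\mathbb R)$.

For part (2), take
$$R(t)=t-2\arctan\frac{\sin t}{1+\cos t+(-\frac12-\cos t)_+^{k+1}},\qquad\psi(t)=\frac{(\frac12+\cos t)_+^{k+1}}{(\frac12+\cos t)_+^{k+1}+(\frac12-\cos t)_+^{k+1}}.$$
Here $\eta=0$ and $\Lambda=C(k)$.

For part (1), let $R$ be the $L$-th iterate of $\sigma(t)=t-\sin t$, and put $\psi(t)=R(\pi+\cos t)/2\pi$. The identity for $\psi$ follows from $\sigma(2\pi-t)=2\pi-\sigma(t)$. Since $\sigma$ is increasing and fixes $\pi\mathbb Z$, we have $|R(t)-t|\le\pi$.

Some fixed iterate of $\sigma$ maps a complex neighborhood of $[-\pi+\frac12,\pi-\frac12]$ into the disc $|z|<\frac12$, where $|\sigma(z)|\le|z|^3$. Also $\sigma$ commutes with translation by $2\pi$. Cauchy's estimates therefore give $\eta\le Ce^{-c3^L}$. Since $|\sigma'|\le3$ on the strip $|\operatorname{Im}z|\le1$, Cauchy's estimates on discs of radius $3^{-L}$ give $\Lambda\le C3^{kL}$.

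*Step 3 (Storing the coefficients).* Put $\ell=2k+3kd^2+1$. Let $u\in C_c^\infty(\mathbb R^d)$, let $N$ be large, and set $P=(N+1)^d$. For $m\in\{0,\dots,N\}^d$, write the Taylor polynomial of $u$ of degree $\ell-1$ at $m/N$ as
$$U\sum_{|\alpha|<\ell}c_{m,\alpha}x^\alpha,\qquad U=C(1+\|u\|_{C^\ell}),\quad|c_{m,\alpha}|\le1 .$$
Number the points by $\iota(m)=\sum_i(N+1)^{i-1}m_i\in\{0,\dots,P-1\}$. We choose a function $q$ and numbers $a_\alpha$ such that
$$\big|\sin\big(a_\alpha\,q(\iota(m))\big)-c_{m,\alpha}\big|\le N^{-\ell}\qquad\text{for all }m. \tag{D.1}$$

For part (2), take $q(\iota)=1/(\pi+2P+\iota)$. Since $\pi$ is transcendental, $q(0),\dots,q(P-1)$ are linearly independent over $\mathbb Q$. Kronecker's theorem gives (D.1).

For part (1), take $q(\iota)=(3+\iota/P)^{2^J}$ with $P^2\le2^J<2P^2$, which is computed by $J$ squarings. For large $N$ we have $q(\iota+1)/q(\iota)\ge2\pi N^\ell$ whenever $0\le\iota<P$. Every closed interval of length $2\pi/q(\iota)$ contains an $a$ at which $\sin(aq(\iota))$ takes the prescribed value. On a subinterval of length $2\pi/q(\iota+1)$ containing this $a$, the error is at most $N^{-\ell}$. Nested intervals now give (D.1) with $a_\alpha\in[0,2\pi]$. In this case we also choose $L$ with $P^3\le3^L<3P^3$.

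*Step 4 (Putting everything together).* For $e\in\{0,1\}^d$, put $t_i=2\pi Nx_i+\pi e_i$ and define
$$\psi_e=\prod_i\psi(t_i),\qquad\iota_e=\sum_i(N+1)^{i-1}\frac{R(t_i)}{2\pi},\qquad g_e=U\sum_{|\alpha|<\ell}\sin\big(a_\alpha q(\iota_e)\big)\,x^\alpha .$$
On $\overline\Omega$ we have $|\iota_e|\le2P$, $\sum_e\psi_e=1$ and $\|\psi_e\|_{C^k}\le CN^{k+3kd^2}$. Let $g=\sum_e\psi_eg_e$, so that $g-u=\sum_e\psi_e(g_e-u)$.

First let $\eta=0$. Near a point where all $t_i\in G$, we have $\iota_e=\iota(m)$ for some $m$ with $\|x-m/N\|_\infty\le1/N$. By Taylor's theorem and (D.1), the derivatives of $g_e-u$ up to order $k$ are then at most $CUN^{k-\ell}$. At all other points, $\psi_e$ and its derivatives up to order $k$ vanish. Hence
$$\|g-u\|_{C^k(\overline\Omega)}\le CU/N. \tag{D.2}$$

In part (1), the derivatives of $\iota\mapsto\sin(a_\alpha q(\iota))$ up to order $k+1$ are at most $e^{CP^2}$ for $|\iota|\le2P$. So the two cases above acquire an additional error of at most $Ue^{CP^2}\eta\le CUe^{CP^2-cP^3}$, and (D.2) still holds.

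Choose $N$ of order $U/\varepsilon$, so that the error in (D.2) is at most $\varepsilon/3$. In part (2) the shape of the program depends only on $d$ and $k$, and Step 1 proves the claim.

In part (1), extend $f\in\mathcal F_{n,d,p}$ to $\mathbb R^d$ and mollify at scale $c\varepsilon$. This gives $u$ with $\|f-u\|_{W^{k,p}(\Omega)}\le\varepsilon/3$ and $U\le C\varepsilon^{-\ell-d}$. The program has $O(L+J)=O(\log(1/\varepsilon))$ operations and uses bounded memory. Step 1 completes the proof. ∎
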